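\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sing}{\mathfrak{S}}

\title{Local solubility of hypersurfaces with coefficients $\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how often a hypersurface of large degree $d$ in $\P^n$ with coefficients $\pm1$ has points over every completion of $\Q$. The answer is an Euler product, uniformly in $n\ge 2$. For plane curves of odd degree it is about $97.2\%$. This settles a question of Browning and Sawin: their upper bounds for the proportion are attained up to an error exponentially small in $n$, and the nonzero bounds are not attained in any fixed dimension as $d\to\infty$. We also find the threshold at which rational points of small height appear. For odd $d$ it lies at $n\asymp d^{1/4}$.
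\end{abstract}

\maketitle

\section{Introduction}

In 2004, Poonen and Voloch proved that for fixed $d,n\geq 2$ with $(d,n)\neq(2,2)$, a positive proportion of the hypersurfaces of degree $d$ in $\P^n_\Q$, ordered by height, are \textit{locally soluble}, meaning that they have a point over $\R$ and over every $\Q_p$ \cite{PV}. The proportion is a product of local densities, and the proof rests on the sieve of Ekedahl \cite{Ekedahl} in the form given by Poonen--Stoll \cite{PS}. Bright--Browning--Loughran \cite{BBL} extended the product formula to a large class of families, and Bhargava--Cremona--Fisher \cite{BCF} evaluated it for plane cubics. For Fano hypersurfaces of dimension at least three, Browning--Le Boudec--Sawin \cite{BLS} showed that the same product gives the proportion with a rational point.

One can instead bound the coefficients and let the degree grow. In one variable this model has been studied extensively; see for instance the work of Breuillard--Varj\'u \cite{BV} on irreducibility. Browning--Sawin \cite{BS} recently introduced it for hypersurfaces, and Ono--Swaminathan \cite{OS} proved their conjecture that almost all of these hypersurfaces are smooth. Ekedahl's sieve is not available in this model, because the coefficients do not equidistribute modulo any prime and their number is unbounded.

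For $d,n\ge2$, consider the random form
\[
 f=\sum_{\alpha_0+\dots+\alpha_n=d}\varepsilon_\alpha x_0^{\alpha_0}\cdots x_n^{\alpha_n},
\]
where the $\varepsilon_\alpha$ are independent and uniform in $\{\pm1\}$. Let $V_f\subset\P^n$ be its zero locus, and put
\[
 \rho_{d,n}=\Pr(V_f\text{ is locally soluble}),\qquad
 \rho_{d,n}(2)=\Pr(V_f(\Q_2)\neq\emptyset).
\]
Throughout, $m=m(d)$ is the largest power of $2$ dividing $d$. By working modulo $4$, Browning and Sawin \cite[Lemma 2.2]{BS} proved that
\begin{equation}\label{eq:BS}
 \rho_{d,n}\le u_{d,n}:=\begin{cases}0,&n<m,\\ 1/2,&n=m,\\ 1,&n>m,\end{cases}
\end{equation}
and they asked whether there are matching lower bounds for $n\ge m$.

We answer this by finding an asymptotic formula. For an odd prime $p$, let $\beta_n(p)$ be the probability that a power series in $\Z_p[[t_1,\dots,t_n]]$ with independent Haar distributed coefficients has a zero in $(p\Z_p)^n$. Let $\nu_n(p)=p+p^2+\dots+p^n-n$, the number of points of $\P^n(\F_p)$ with at least two nonzero coordinates. Define
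\[
 \sigma_n(p)=1-\bigl(1-\beta_n(p)\bigr)^{\nu_n(p)},\qquad
 \Sing_n=\prod_{p>2}\sigma_n(p).
\]

\begin{theorem}\label{thm:product}
We have $0<\Sing_n<1$ for every $n\geq2$. As $d\to\infty$, uniformly in $n\ge2$,
\[
 \rho_{d,n}=\rho_{d,n}(2)\,\Sing_n+o(1).
\]
The factor $\rho_{d,n}(2)$ equals $0$ if $n<m$ and equals $1$ if $n>m$. If $n=m$, it lies between $1/3-o(1)$ and $1/2$.
\end{theorem}

Thus, for large $d$, a positive proportion of the hypersurfaces are locally soluble exactly when $n\ge m$. The next result compares $\rho_{d,n}$ with \eqref{eq:BS}. Its first assertion holds in every degree.

\begin{theorem}\label{thm:matching}
There are absolute constants $C,c>0$ such that for all $d,n\ge2$,
\[
 u_{d,n}-Ce^{-cn}\le\rho_{d,n}\le u_{d,n}.
\]
On the other hand, if $n$ is fixed and $d\to\infty$ with $m(d)\le n$, then $\limsup\rho_{d,n}/u_{d,n}\le\Sing_n<1$.
\end{theorem}

The product $\Sing_n$ converges quickly enough to be estimated by hand.

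\begin{theorem}\label{thm:numerical}
We have $0.9717<\Sing_2<0.9723$, and $\Sing_n>1-10^{-6}$ for $n\ge3$. For plane curves, $\rho_{d,2}$ tends to $\Sing_2\approx97.2\%$ along odd $d$, and to $\Sing_2/3\approx32.4\%$ along $d\equiv2\pmod 8$.
\end{theorem}

Rational points need many more variables before they can be detected. Browning and Sawin \cite[Theorems 1.1 and 1.2]{BS} showed that $V_f(\Q)\ne\emptyset$ with probability tending to $1$ if $n\ge d+\log d$, and also if $n\ge d^{1/2}\log d$ and $d$ lies in a certain set of density one. We lower the exponent for each fixed $m$, and we show that the new exponent is sharp for points of small height. Here the height of a point is $\max|x_i|$, taken on a primitive integral representative.

\begin{theorem}\label{thm:threshold}
Fix a power of two $m\ge1$. Let $d\to\infty$ with $m(d)=m$, and let $n=n(d)\ge2$ satisfy $n/d^{m/(2m+2)}\to t\in[0,\infty]$. Put $B=\max\{1,\frac13 2^{d/(2n+2)}\}$. Then the probability that $V_f$ has a rational point of height at most $B$ tends to
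\[
 1-\exp(-\kappa_mt^{m+1}),\qquad\text{where}\quad
 \kappa_m=\frac{2^m}{(m+1)!}\sqrt{\frac{2\cdot m!}{\pi}}.
\]
In particular, if $d$ is odd and $n/d^{1/4}\to\infty$, then almost all $V_f$ have a rational point.
\end{theorem}

\begin{remark}
Suppose that $t=0$ and $n\to\infty$. By Theorems \ref{thm:matching} and \ref{thm:threshold}, almost all $V_f$ are locally soluble and have no rational point of height below $e^{\sqrt d}$. We prove nothing about points of height greater than $B$, so we do not obtain failures of the Hasse principle.
\end{remark}

\begin{remark}
Two arguments replace Ekedahl's sieve. The first is deterministic. If a smooth plane curve has no $\Q_p$-point and $p$ is large, then its reduction is so singular that $p^{\lceil 2d^2/9\rceil}$ divides a nonzero integer of size at most $d^{9d^2}$. This rules out every $p>d^{41}$ at once. The second restricts $f$ to about $4\log p$ parallel lines and uses a method of Konyagin \cite{Konyagin} to show that they give almost independent chances of a smooth point.
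\end{remark}

Section \ref{sec:two} treats the prime $2$. In Section \ref{sec:product} we obtain the product formula for fixed $n$, and in Section \ref{sec:lower} we deduce Theorems \ref{thm:product} and \ref{thm:matching}. Theorem \ref{thm:numerical} is proved in Section \ref{sec:numerical}, and Theorem \ref{thm:threshold} in Section \ref{sec:points}.

\section{The density at $2$}\label{sec:two}

All of our forms have the same reduction modulo $2$, so this prime needs separate treatment. Let $h_d$ be the sum of all monomials of degree $d$. Then
\begin{equation}\label{eq:fg}
 f=h_d-2g,
\end{equation}
where the coefficients of $g$ are independent and uniform in $\{0,1\}$. Recall that $\binom{a+b}{b}$ is odd exactly when the binary expansions of $a$ and $b$ have no digit $1$ in a common position. Part (a) below and the upper bound in (c) are due to Browning--Sawin \cite[Lemma 2.2]{BS}.

\begin{proposition}\label{prop:two}
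Let $d,n\ge2$.
\begin{enumerate}
\item[(a)] If $n<m$, then $\rho_{d,n}(2)=0$.
\item[(b)] If $n>m$, then $\rho_{d,n}(2)=1$.
\item[(c)] If $n=m$, then every $\Q_2$-point of $V_f$ reduces to $[1:\dots:1]$, and $\rho_{d,n}(2)\le1/2$. Unless $n=2$ and $d\equiv2\pmod8$, we also have $\rho_{d,n}(2)\ge 1/2-2^{-n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a point of $\P^n(\F_2)$ with $s+1$ nonzero coordinates, $h_d$ takes the value $\binom{d+s}{s}$. This is odd for $s<m$ and even for $s=m$, which gives (a) and the first claim of (c).

Suppose $n>m$, and consider the point with $x_0=\dots=x_m=1$ and all other coordinates zero. There $\partial h_d/\partial x_{m+1}$ takes the value $\binom{d-1+m}{m}$, which is odd because $d-1\equiv m-1\pmod{2m}$. The point is therefore a smooth zero modulo $2$, and Hensel's lemma gives (b).

Now let $n=m$, so that $m\ge2$. Comparing coefficients of $X^d$ in
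\[
 \prod_{i=0}^n\frac1{1-X(1+t_i)}=\sum_{j\ge0}\frac{X^j}{(1-X)^{n+1+j}}\,h_j(t_0,\dots,t_n)
\]
and setting $t_0=0$, we find
\begin{equation}\label{eq:taylor}
 h_d(1,1+t_1,\dots,1+t_n)=\sum_{j\ge0}\binom{d+m}{m+j}h_j(t_1,\dots,t_n).
\end{equation}
Since $2m\mid d+m$, the binomial coefficients with $j=0,1$ are even. The one with $j=2$ is odd only when $m=2$ and $d\equiv2\pmod8$. Hence
\[
 f(1,1+2y_1,\dots,1+2y_n)\equiv a_0+2\sum_{i=1}^na_iy_i+4Q(y)\pmod 8
\]
as polynomials, where $a_0,\dots,a_n$ are even and $Q$ is a quadratic form which vanishes modulo $2$ outside the exceptional case.

The vector $(a_0/2,\dots,a_n/2)$ is uniform modulo $2$, as one sees by varying the coefficients of $x_0^d$ and $x_0^{d-1}x_i$ in \eqref{eq:fg}. A zero can exist only if $4\mid a_0$, which has probability $1/2$. Outside the exceptional case, suppose that $4\mid a_0$ and that $a_i/2$ is odd for some $i\geq1$. After division by $4$ the polynomial reduces to a nonconstant linear function, so it has a zero in $\Z_2^n$. This happens with probability $\frac12(1-2^{-n})$.
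\end{proof}

\section{The proportion is an Euler product}\label{sec:product}

In this section $n$ is fixed and $d\to\infty$. We deal in turn with bounded primes, with primes up to $d^{41}$, and with all larger primes.

We first check that the product converges. A power series with a zero in $(p\Z_p)^n$ has constant term divisible by $p$. By Hensel's lemma, this condition is sufficient if some linear coefficient is a unit. Thus
\begin{equation}\label{eq:beta}
 \frac{1-p^{-n}}{p}\le\beta_n(p)\le\frac1p .
\end{equation}
As $\nu_n(p)\ge p^n$, it follows that
\begin{equation}\label{eq:sigma}
 0<1-\sigma_n(p)\le\exp\bigl(-(p^n-1)/p\bigr).
\end{equation}
Consequently $0<\Sing_n<1$, and $\Sing_n\to1$ as $n\to\infty$.

\subsection{Small primes}

Fix $M\ge2$. Let $\mathcal P$ be the set of pairs $(p,P)$, where $p\le M$ is prime and $P\in\P^n(\F_p)$ has at least two nonzero coordinates. We write $P$ for the pair. For each $P$, choose an index $i$ with $P_i\ne0$ and a lift $\widetilde P\in\Z^{n+1}$ with $\widetilde P_i=1$. For a form $g$, put $g_P(t)=g(\widetilde P+t)$, where $t_i=0$ and the other $n$ coordinates of $t$ are variables. For $k\ge1$, set
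\[
 A_P=\Z[t]/\bigl((p^k)+(t)^k\bigr),\qquad A=\prod_{P\in\mathcal P}A_P .
\]

\begin{lemma}\label{lem:jets}
Fix $k$, and let $g$ be as in \eqref{eq:fg}. As $d\to\infty$, the image of $(g_P)_{P\in\mathcal P}$ in $A$ converges in law to the uniform distribution.
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial additive character of $A$. Identifying monomials with their images in $A$, we have $\E\chi(g)=\prod_\alpha\frac12(1+\chi(x^\alpha))$. Each factor with $\chi(x^\alpha)\neq1$ has modulus at most $\cos(\pi/\#A)$. So it suffices to show that the number of such factors tends to infinity.

The ring $A_P$ is finite and local. The variable $x_j$ maps to a unit if $P_j\neq0$ and to a nilpotent element otherwise. Choose $T\geq1$ such that, in every $A_P$, the $T$-th power of each unit is $1$ and that of each nilpotent element is $0$. Since $\operatorname{Spec}A$ is a closed subscheme of $\P^n_\Z$, there is a $d_0$ such that the integral forms of degree $d_0$ map onto $A$.

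For $I\subset\{0,\dots,n\}$, let $A_I$ be the product of those $A_P$ for which the support $\{j:P_j\ne0\}$ equals $I$. Choose $I$ maximal under inclusion such that the restriction $\chi_I$ of $\chi$ to $A_I$ is nontrivial. A monomial divisible by $\prod_{j\in I}x_j^T$ vanishes in $A_P$ unless the support of $P$ contains $I$. By maximality, $\chi$ and $\chi_I$ take the same value on such a monomial.

The set $I$ contains two distinct indices $i,j$. For large $d$, let
\[
 w=x_i^{\,d-d_0-T\#I}\prod_{l\in I}x_l^T .
\]
This is a unit in $A_I$, so $\chi_I(wx^\gamma)\ne1$ for some monomial $x^\gamma$ of degree $d_0$. The monomials
\[
 wx^\gamma(x_j/x_i)^{sT},\qquad 0\le s\le (d-d_0)/T-\#I,
\]
are distinct, have degree $d$, are divisible by $\prod_{l\in I}x_l^T$, and have the same image in $A_I$. Hence $\chi\ne1$ on each of them.
\end{proof}

Let $G_P\in\Z_p[[t]]$, for $P\in\mathcal P$, be independent Haar random power series, and put $F_P=(h_d)_P-2G_P$. For odd $p$ the series $F_P$ is itself Haar distributed. Call a power series over $\Z_p$ \textit{soluble} if it has a zero in $(p\Z_p)^n$.

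\begin{proposition}\label{prop:small}
As $d\to\infty$, the total variation distance between the laws of the random sets
\[
 \{P\in\mathcal P: f_P\text{ is soluble}\}\quad\text{and}\quad\{P\in\mathcal P:F_P\text{ is soluble}\}
\]
tends to $0$. Consequently,
\begin{align*}
 \Pr\bigl(V_f(\Q_p)\ne\emptyset\text{ for all }2<p\le M\bigr)&=\prod_{2<p\le M}\sigma_n(p)+o(1),\\
 \Pr\bigl(V_f(\Q_p)\ne\emptyset\text{ for all }p\le M\bigr)&=\rho_{d,n}(2)\prod_{2<p\le M}\sigma_n(p)+o(1).
\end{align*}
\end{proposition}

\begin{proof}
Fix $j\ge1$ and take $k=2j$. Call $F\in\Z_p[[t]]$ \textit{undecided} if $F$ and all its first partial derivatives vanish modulo $p^j$ at some point of $(p\Z_p)^n$. If $F$ is not undecided, then by Hensel's lemma it is soluble exactly when it vanishes modulo $p^{k}$ at some point of $(p\Z_p)^n$. Both congruence conditions depend only on the class of $F$ modulo $(p^k)+(t)^k$.

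There are $p^{(j-1)n}$ points of $(p\Z_p)^n$ modulo $p^j$. At each of them, the value and gradient of $F_P$ are uniform on a coset of $(2\Z_p)^{n+1}$, so they vanish modulo $p^j$ with probability at most $p^{-(j-1)(n+1)}$. Thus $F_P$ is undecided with probability at most $2^{1-j}$, for every $d$.

By Lemma \ref{lem:jets}, we can couple $(f_P)$ and $(F_P)$ so that they have the same image in $A$ with probability $1-o(1)$. The two random sets then differ with probability at most $2^{1-j}\#\mathcal P+o(1)$. Letting $j\to\infty$ proves the first claim.

At a coordinate point $f$ takes the value $\pm1$, so no $\Q_p$-point of $V_f$ reduces to such a point. Hence $V_f(\Q_p)\neq\emptyset$ exactly when $f_P$ is soluble for some $P\in\mathcal P$ above $p$. The two formulas now follow from the independence of the $F_P$.
\end{proof}

This lets us handle the case left out of Proposition \ref{prop:two}(c).

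\begin{lemma}\label{lem:third}
As $d\to\infty$ with $d\equiv2\pmod8$, we have $\rho_{d,2}(2)\to1/3$.
\end{lemma}

\begin{proof}
By Propositions \ref{prop:two}(c) and \ref{prop:small}, it suffices to show that $F_P$ is soluble with probability $1/3$ for $p=2$ and $\widetilde P=(1,1,1)$. By \eqref{eq:taylor}, its constant and linear coefficients are Haar distributed on $2\Z_2$. Solubility requires $4\mid F_P(0)$, which has probability $1/2$. Conditionally on this,
\[
 \Phi(y):=F_P(2y)/4=c_0+c_1y_1+c_2y_2+Q(y)+2R(y).
\]
Here $c_0$ is Haar distributed on $\Z_2$ and independent of the other coefficients, the quadratic form $Q$ is congruent to $y_1^2+y_1y_2+y_2^2$ modulo $2$, and $R$ is an integral series of order at least $3$ converging on $\Z_2^2$.

Modulo $2$ the gradient of $\Phi$ is $(c_1+y_2,c_2+y_1)$. By Hensel's lemma the gradient has a unique zero $y^*\in\Z_2^2$, and $y^*$ does not depend on $c_0$. Put $\Psi(z)=\Phi(y^*+z)-\Phi(y^*)$. For each $j\ge0$, the series $4^{-j}\Psi(2^jz)$ is integral and reduces to $z_1^2+z_1z_2+z_2^2$. At every nonzero point of $\F_2^2$ this reduction has value $1$ and nonzero gradient. So the values of $4^{-j}\Psi(2^jz)$ on primitive vectors are exactly the units.

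It follows that the nonzero values of $\Psi$ are exactly the elements of even valuation. Since $\Phi(y^*)$ is Haar distributed, $\Phi$ has a zero with probability $\sum_{j\ge0}2^{-2j-1}=2/3$.
\end{proof}

\subsection{Medium primes}

For the remaining primes it is enough to find points on a coordinate plane. Here and in \S\ref{sec:large} we therefore take $n=2$, with coordinates $x,y,z$. Write $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

The next lemma is a variant of an estimate of Konyagin \cite{Konyagin}, which was extended to several bases by Breuillard--Varj\'u \cite{BV}. We prove the version we need. The argument with power sums at the end is due to Dobrowolski \cite{Dobrowolski}.

\begin{lemma}\label{lem:konyagin}
Let $p$ be an odd prime, let $L\ge1$, and put $E=\lceil L\log_2p\rceil$. Let $x_1,\dots,x_L\in\F_p^\times$ be distinct elements, each of order greater than $2E^2$. Let $u_a=\sum_j\xi_jx_j^a$, where $0\ne\xi\in\F_p^L$. Then any $10E^3$ consecutive integers include an $a$ with $\|u_a/p\|\ge1/(E+1)$.
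\end{lemma}

\begin{proof}
After rescaling the $\xi_j$, we may assume that the range is $0\le a<10E^3$. Suppose that every $u_a$ in this range lifts to an integer $U_a$ with $|U_a|<p/(E+1)$. Let $S$ denote the shift operator on sequences.

Let $\ell\geq1$. Since $2^{E+1}>p^L$, two polynomials of degree at most $E$ with coefficients in $\{0,1\}$ agree at all the $x_j^\ell$. Dividing their difference by a signed power of $X$ gives a monic polynomial $P_\ell$ of degree at most $E$, with coefficients in $\{0,\pm1\}$ and nonzero constant term, which vanishes at all the $x_j^\ell$. The integer $(P_\ell(S^\ell)U)_a$ is divisible by $p$ and smaller than $p$ in absolute value. Hence
\[
 (P_\ell(S^\ell)U)_a=0\qquad\text{for }0\le a<10E^3-\ell\deg P_\ell .
\]

By the case $\ell=1$, we may extend $U$ to all $a\ge0$ so that $P_1(S)U=0$. Now take $\ell=8E^2$. The sequence $P_\ell(S^\ell)U$ is killed by $P_1(S)$ and its first $E$ terms vanish, so it is zero. Let $R$ be the monic generator of the annihilator of $U$ in $\Q[X]$, and put $D=\deg R$. Then $R$ divides both $P_1(X)$ and $P_\ell(X^\ell)$. In particular $R\in\Z[X]$, $R(0)\neq0$ and $D\le E$. Reducing $R(S)U=0$ modulo $p$ gives $\sum_j\xi_jR(x_j)x_j^a=0$ for $0\le a<L$. Thus $R(x_j)=0$ for some $j$, and $D\geq1$.

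All complex roots of $P_\ell$ have modulus less than $2$. So the $i$-th power sum $s_i\in\Z$ of the roots of $R$ satisfies $|s_i|<2D$ for $1\le i\le\ell$. Choose a prime $w$ with $4D<w\le8D$. For $1\le i\le D$ we have $iw\le\ell$ and $s_{iw}\equiv s_i\pmod w$, whence $s_{iw}=s_i$. By Newton's identities, raising to the power $w$ permutes the roots of $R$, so they are roots of unity. The polynomial $R$ is therefore a product of cyclotomic polynomials whose orders $r$ satisfy $\varphi(r)\le E$, and hence $r\le2E^2$. This contradicts the assumption on the order of $x_j$.
\end{proof}

\begin{proposition}\label{prop:medium}
Let $n=2$. There is an absolute constant $p_0$ such that, for all primes $p$ with $p_0<p\le d^{41}$,
\[
 \Pr(V_f(\Q_p)=\emptyset)\le p^{-2}+O\bigl(e^{-\sqrt d}\bigr).
\]
\end{proposition}

\begin{proof}
Take $L=\lceil4\log p\rceil$, so that $E\ll(\log p)^2$. At most $4E^4$ elements of $\F_p^\times$ have order at most $2E^2$. For $p_0$ large enough, we can therefore choose $x_1,\dots,x_L$ as in Lemma \ref{lem:konyagin}.

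Write $f(x,y,1)=\sum_bf_b(x)y^b$. The $f_b$ are independent, and $f_b$ has $d-b+1$ random signs as its coefficients. Let $0\le b\le3$ and $\xi\neq0$. We use the bound $|\cos2\pi\theta|\le\exp(-\|2\theta\|^2)$ and apply Lemma \ref{lem:konyagin} to $2\xi$, obtaining
\[
 \Bigl|\E\exp\Bigl(\frac{2\pi i}{p}\sum_j\xi_jf_b(x_j)\Bigr)\Bigr|
 =\prod_{a=0}^{d-b}\Bigl|\cos\frac{2\pi u_a}{p}\Bigr|
 \le\exp\Bigl(-\Bigl\lfloor\frac{d-2}{10E^3}\Bigr\rfloor\frac1{(E+1)^2}\Bigr).
\]
Both $E$ and $\log(p^L)$ are $O((\log d)^2)$. Summing over $\xi$, we see that the array $(f_b(x_j))_{0\le b\le3,\,1\le j\le L}$ is within total variation distance $O(e^{-\sqrt d})$ of the uniform law on $\F_p^{4L}$.

Condition on the $f_b$ with $b\ge4$, and replace this array by a uniform one. The $L$ polynomials $f(x_j,y,1)\in\F_p[y]$ are then independent, and each is the sum of a fixed polynomial and a uniform polynomial of degree at most $3$. By Hermite interpolation, its values and derivatives at two distinct points are independent and uniform. Each $y\in\F_p$ is thus a simple root with probability $q=(p-1)/p^2$, and these events are pairwise independent. A simple root exists with probability at least
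\[
 pq-\tfrac12(pq)^2=\tfrac12(1-p^{-2})\ge\tfrac49 .
\]
Any such root lifts to a $\Q_p$-point of $V_f$. The probability that none of the $L$ polynomials has one is at most $(5/9)^L\le p^{-2}$.
\end{proof}

\subsection{Large primes}\label{sec:large}

The next statement involves no randomness.

\begin{proposition}\label{prop:large}
Let $f$ be a ternary form of degree $d\ge3$ with coefficients $\pm1$ which defines a smooth curve over $\Q$. Then $V_f(\Q_p)\ne\emptyset$ for every prime $p>d^{41}$.
\end{proposition}

\begin{proof}
Let $\bar f$ be the reduction of $f$ modulo $p$. We claim that $\bar f$ has an irreducible factor over $\overline{\F}_p$ of degree greater than $d/2$.

Suppose not. Then we can write $\bar f=GH$ with $d/3\le\deg G\le2d/3$. Indeed, either a single irreducible factor has degree at least $d/3$, or we multiply factors together until the degree first reaches $d/3$. Put $a=\deg G$ and $b=\deg H$, so that $ab\ge2d^2/9$.

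Let $S_r$ denote the module of ternary forms of degree $r$, and take $r=3d-5$. Consider the map, defined over $\Z$,
\[
 \mu\colon S_{r-d+1}^3\to S_r,\qquad (A_1,A_2,A_3)\mapsto A_1f_x+A_2f_y+A_3f_z .
\]
Over $\Q$ the partial derivatives form a regular sequence. The quotient by them vanishes in degrees above $3d-6$, so $\mu\otimes\Q$ is surjective. The matrix of $\mu$ in the monomial bases therefore has a nonzero minor $\Delta$ of size $\operatorname{rank}S_r\le9d^2/2$. Each column has at most $d^2$ nonzero entries, all at most $d$ in absolute value. Hadamard's inequality gives $|\Delta|\le d^{9d^2}$.

Over $\overline{\F}_p$, the image of $\mu$ lies in $GS_{r-a}+HS_{r-b}$. The two summands both contain $GHS_{r-d}$, so the image has codimension at least
\[
 \dim S_r-\dim S_{r-a}-\dim S_{r-b}+\dim S_{r-d}=ab .
\]
Hence $p^{ab}\mid\Delta$. This gives $p\le d^{81/2}$, a contradiction, and the claim follows.

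Let $G$ now be an absolutely irreducible factor of degree $e>d/2$. It is unique up to scaling and occurs with multiplicity one, so we may take it to be defined over $\F_p$. By the Weil bound for singular curves \cite{AP}, the curve $G=0$ has at least $p+1-(e-1)(e-2)\sqrt p$ points over $\F_p$, which is more than $d^2$. Some partial derivative of $\bar f$ is not divisible by $G$. By B\'ezout's theorem, at most $d^2$ of these points are singular zeros of $\bar f$. Any other one lifts to a $\Q_p$-point.
\end{proof}

To apply this, we need most of our curves to be smooth. That is a case of the theorem of Ono--Swaminathan \cite{OS}. We include a short proof, which, like theirs, sieves over a finite field. The points of large degree are handled by the decoupling trick of Poonen \cite{Poonen}.

\begin{lemma}\label{lem:smooth}
For $n=2$, the curve $V_f$ is smooth over $\Q$ with probability $1-o(1)$.
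\end{lemma}

\begin{proof}
Fix an odd prime $\ell$. It suffices to show that the reduction modulo $\ell$ is singular with probability at most $3/(\ell-1)+o(1)$. The curve misses the coordinate points. By symmetry, we need only bound the probability of a singular point in the chart $\{z=1,\ x\ne0\}$ by $1/(\ell-1)+o(1)$. We write $f$ for $f(x,y,1)\in\F_\ell[x,y]$.

Let $\mathfrak m$ be a closed point of this chart of degree $e\le3\log_2d$. The algebra $\F_\ell[x,y]/\mathfrak m^2$ has dimension $3e$, so it is spanned by the monomials of degree less than $3e$. Given a nonzero linear functional $\lambda$ on it, there is thus some $b<3e$ for which the sequence $a\mapsto\lambda(x^ay^b)$ is not identically zero. Since $x$ is a unit in the algebra, this sequence satisfies a reversible linear recurrence of order $3e$. It therefore has no $3e$ consecutive zeros. By Fourier inversion,
\[
 \Pr(f\in\mathfrak m^2)\le\ell^{-3e}+\cos(\pi/\ell)^{\lfloor d/(3e)\rfloor-1}.
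\]
There are at most $\ell^{2e}$ closed points of degree $e$. The points with $e\le3\log_2d$ thus contribute at most $1/(\ell-1)+o(1)$.

For the other points, put $d'=\lfloor(d-1)/\ell\rfloor$ and sort the monomials so as to write
\[
 f=g_0+xg_1^\ell+yg_2^\ell+g_3^\ell .
\]
Here the $g_i$ are independent, and $g_1,g_2,g_3$ carry independent signs on all monomials of degree at most $d'$. Let $\mathfrak q$ be a prime ideal whose quotient ring has dimension $e\le\infty$ as an $\F_\ell$-vector space. At least $\min(e,d')$ of these monomials are linearly independent modulo $\mathfrak q$. So for $i\ge1$, the polynomial $g_i^\ell$ lies in a prescribed class modulo $\mathfrak q$ with probability at most $2^{-\min(e,d')}$.

We have $f_x=\partial_xg_0+g_1^\ell$ and $f_y=\partial_yg_0+g_2^\ell$. Reveal $g_0,g_1,g_2$ in this order. Outside an event of probability at most $(d+1)2^{-d'}$, the polynomial $f_x$ is nonzero and none of its irreducible factors divides $f_y$. Then $f_x$ and $f_y$ have at most $d^2$ common closed points, and these do not depend on $g_3$. The probability that $f$ vanishes at one of them of degree greater than $3\log_2d$ is at most $d^2(d^{-3}+2^{-d'})=o(1)$.
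\end{proof}

\subsection{Combining the places}

Let $W_{d,n}$ be the event that $V_f$ has a real point and has a $\Q_p$-point for every odd $p$.

\begin{proposition}\label{prop:fixed}
For fixed $n\ge2$ and $d\to\infty$, we have $\Pr(W_{d,n})=\Sing_n+o(1)$ and $\rho_{d,n}=\rho_{d,n}(2)\Sing_n+o(1)$.
\end{proposition}

\begin{proof}
Dembo--Poonen--Shao--Zeitouni \cite[Theorem 1.1]{DPSZ} proved that there is a constant $b>0$ with the following property. A polynomial of even degree $d$ with independent, identically distributed, nonconstant coefficients of mean zero and with all moments finite has no real root with probability $d^{-b+o(1)}$. For odd $d$ there is always a real root. Restricting $f$ to a coordinate line, we get $V_f(\R)\ne\emptyset$ with probability $1-o(1)$.

Next restrict $f$ to a coordinate plane. For an integer $M\ge p_0$, Propositions \ref{prop:medium} and \ref{prop:large} and Lemma \ref{lem:smooth} give
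\[
 \Pr\bigl(V_f(\Q_p)=\emptyset\text{ for some }p>M\bigr)
 \le\sum_{p>M}p^{-2}+O\bigl(d^{41}e^{-\sqrt d}\bigr)+o(1)\le\frac1M+o(1).
\]
Combine this with Proposition \ref{prop:small}, and let $M\to\infty$.
\end{proof}

\section{Matching lower bounds for the proportion}\label{sec:lower}

We now let $n$ vary. Disjoint sets of variables give independent chances of solubility, so a positive lower bound in one fixed dimension is all that we need.

\begin{lemma}\label{lem:blocks}
There are absolute constants $C,c>0$ such that $\Pr(W_{d,n})\ge1-Ce^{-cn}$ for all $d,n\ge2$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:fixed}, there is an integer $n_0\geq2$ such that $\Pr(W_{d,n_0})\geq\Pr(W_{d,2})\ge\Sing_2/2$ for all $d\ge n_0$. If $d<n_0$, then $m<n_0$. The value of $f$ at a vector with $m+1$ entries equal to $1$ and the rest equal to $0$ is then a sum of $\binom{d+m}{m}$ independent signs. This number of signs is even, so the sum vanishes with positive probability. Hence there is a $\delta\in(0,1)$ with $\Pr(W_{d,n_0})\ge\delta$ for every $d\ge2$.

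For general $n$, choose $s=\lfloor(n+1)/(n_0+1)\rfloor$ disjoint sets of $n_0+1$ variables. The restrictions of $f$ to the corresponding coordinate subspaces are independent. So $W_{d,n}$ fails with probability at most $(1-\delta)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The bounds on $\Sing_n$ follow from \eqref{eq:sigma}. The claims about $\rho_{d,n}(2)$ follow from Proposition \ref{prop:two} and Lemma \ref{lem:third}. Proposition \ref{prop:fixed} gives the formula for each fixed $n$. By Lemma \ref{lem:blocks},
\begin{equation}\label{eq:uniform}
 \rho_{d,n}(2)-Ce^{-cn}\le\rho_{d,n}\le\rho_{d,n}(2).
\end{equation}
The error in the formula is therefore at most $Ce^{-cn}+1-\Sing_n$ for all $d$. This tends to $0$ as $n\to\infty$, so the convergence is uniform in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matching}]
By Proposition \ref{prop:two}, we always have $\rho_{d,n}(2)\le u_{d,n}$, and $\rho_{d,n}(2)\ge u_{d,n}-2^{-n-1}$ for $n\ge3$. The first assertion follows from \eqref{eq:uniform} after enlarging $C$ and decreasing $c$. The second follows from Theorem \ref{thm:product}.
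\end{proof}

\section{A numerical value in the $n=2$ case}\label{sec:numerical}

To estimate $\Sing_2$, we refine \eqref{eq:beta} by rescaling once and sorting by the type of the reduction, in the manner of \cite{BCF}.

\begin{lemma}\label{lem:beta2}
For odd $p$ we have $\beta_2(p)=p^{-1}-p^{-3}+\gamma_pp^{-4}$, where
\[
 1-\frac{A_p+B_p}{p^6}\le\gamma_p\le1-\frac{A_p}{p^6}
\]
with $A_p=\frac12p(p-1)(p^2-1)+p-1$ and $B_p=\frac12p^3(p-1)^2+p(p^2-1)+1$.
\end{lemma}

\begin{proof}
Let $F$ be Haar random. With probability $p^{-1}-p^{-3}$, the origin is a smooth zero of $F$ modulo $p$, and then $F$ is soluble. Otherwise $F$ can be soluble only if $p^2$ divides its constant term and $p$ divides both linear coefficients. This has probability $p^{-4}$. In that case $F(py)/p^2$ reduces to a uniform polynomial $c_0+c_1y_1+c_2y_2+Q(y)$ of degree at most $2$ over $\F_p$. A smooth zero of the reduction is sufficient for solubility, and a zero is necessary.

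Completing the square gives the following counts. The last two columns give the number of triples $(c_0,c_1,c_2)$ for each fixed $Q$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}\hline
Type of $Q$ & Number of $Q$ & No zeros & Zeros, all singular\\ \hline
rank 2, split & $p(p^2-1)/2$ & $0$ & $0$\\
rank 2, anisotropic & $p(p-1)^2/2$ & $0$ & $p^2$\\
rank 1 & $p^2-1$ & $p(p-1)/2$ & $p$\\
zero & $1$ & $p-1$ & $1$\\ \hline
\end{tabular}
\end{center}
The weighted totals of these two columns are $A_p$ and $B_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numerical}]
We have $(A_3,B_3)=(26,79)$ and $(A_5,B_5)=(244,1121)$. For $p=7$ we use only $0\le\gamma_7\le1$. Since $\nu_2(p)=10,28,54$ for $p=3,5,7$, Lemma \ref{lem:beta2} gives
\[
 \sigma_2(3)\in[0.9744,\,0.9749],\quad
 \sigma_2(5)\in[0.99757,\,0.99759],\quad
 \sigma_2(7)\in[0.99970,\,0.99972].
\]
For $p\ge11$, \eqref{eq:beta} gives $\beta_2(p)\nu_2(p)\ge p$. The product of the remaining factors is thus at least $1-\sum_{p\ge11}e^{-p}>0.99998$. Multiplying, we obtain $0.9717<\Sing_2<0.9723$.

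By \eqref{eq:beta}, we have $1-\sigma_3(3)\le(55/81)^{36}<9\cdot10^{-7}$. For each $n\ge3$, the sum of $1-\sigma_n(p)$ over the odd primes with $(n,p)\neq(3,3)$ is less than $10^{-10}$ by \eqref{eq:sigma}. So $\Sing_n>1-10^{-6}$. The two limits for plane curves follow from Theorem \ref{thm:product} and Lemma \ref{lem:third}.
\end{proof}

\section{The threshold for points of small height}\label{sec:points}

Like Browning--Sawin \cite{BS}, we look for points with coordinates in $\{0,\pm1\}$. We replace their second moment estimate by a conditioning argument, which remains accurate when the points have only $m+1$ nonzero coordinates. First we show that no other points of small height contribute.

\begin{lemma}\label{lem:height}
With $B$ as in Theorem \ref{thm:threshold}, the probability that $V_f$ has a rational point with height in $[2,B]$ is at most $2^{-d/2}$.
\end{lemma}

\begin{proof}
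We may assume $B\ge2$, so there are at most $(3B)^{n+1}=2^{d/2}$ points to consider. Each has two nonzero coordinates with $x_i/x_j\ne\pm1$. This ratio is rational, so it is not a root of any nonzero polynomial with coefficients in $\{0,\pm1\}$. Fix the coefficients of all monomials other than $x_i^ax_j^{d-a}$, for $0\le a\le d$. The $2^{d+1}$ choices of the remaining signs then give distinct values of $f$ at the point. It lies on $V_f$ with probability at most $2^{-d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
By Lemma \ref{lem:height}, we need only consider points of height $1$. Put $k=m+1$. Let $b(N)=2^{-N}\binom{N}{\lfloor N/2\rfloor}$ be the largest atom of a sum of $N$ independent signs. Then $b(N)\le N^{-1/2}$ and $b(N)\sim\sqrt{2/(\pi N)}$.

At a point of height $1$ with $s$ nonzero coordinates, $f$ is a sum of $N_s=\binom{d+s-1}{s-1}$ independent signs. For $s<k$ the number $N_s$ is odd, so the point does not lie on $V_f$.

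Next we discard $s>k$ when $t<\infty$. There are at most $(2n+2)^s/s!$ such points for each $s$, and $N_s\ge d^{s-1}/(s-1)!$. Since $n\ll d^{1/2-1/(2k)}$, the expected number of them on $V_f$ is at most
\[
 \sum_{s>k}\sqrt d\,\Bigl(\frac{2n+2}{\sqrt d}\Bigr)^{s}\ll d^{-1/(2k)} .
\]
When $t=\infty$ we need only a lower bound for the probability. In all cases, then, it suffices to treat $s=k$.

For a set $T$ of $k$ indices, let $E_T$ be the event that $V_f$ contains one of the $2^m$ points of height $1$ with support $T$. Condition on the coefficients of all monomials involving fewer than $k$ variables, and let $\pi_T$ be the conditional probability of $E_T$. The event $E_T$ now depends only on the coefficients of the $\binom{d-1}{m}$ monomials whose support is exactly $T$. Hence the events $E_T$ are conditionally independent, and
\[
 \pi_T\le\pi^*:=2^m\,b\Bigl(\binom{d-1}{m}\Bigr)\sim2^m\sqrt{\frac{2\cdot m!}{\pi}}\;d^{-m/2}.
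\]

We claim that $\E\pi_T\sim\pi^*$. As $N_k$ is even, each of the $2^m$ points lies on $V_f$ with probability $b(N_k)\sim2^{-m}\pi^*$. Let $x,x'$ represent two distinct such points. Divide the $N_k$ monomials in the variables of $T$ into two classes, according as $x^\alpha=x'^\alpha$ or $x^\alpha=-x'^\alpha$. If $f$ vanishes at both points, then the sum of $\varepsilon_\alpha x^\alpha$ over each class vanishes. There are $i,j\in T$ with $x_i/x_i'=-x_j/x_j'$, and the monomials in these two variables alternate between the classes. Each class thus has at least $d/2$ elements, and one has at least $N_k/2$. Both points lie on $V_f$ with probability at most $2(dN_k)^{-1/2}=o(\pi^*)$. The claim follows by inclusion--exclusion.

Put $\Lambda=\binom{n+1}{k}\pi^*$, so that $\Lambda\to\kappa_mt^{m+1}$. If $t=0$, the union bound finishes the proof. If $t>0$, the random variable $\Lambda^{-1}\sum_T\pi_T$ is at most $1$ and has mean $1-o(1)$, so it tends to $1$ in probability. Since $\pi^*\to0$, bounded convergence gives
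\[
 \Pr(\text{no $E_T$ occurs})=\E\prod_T(1-\pi_T)\longrightarrow\exp(-\kappa_mt^{m+1}).\qedhere
\]
\end{proof}

\end{document}
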